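\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\bk}{\mathbf k}
\newcommand{\poly}{\mathbb C[z_1,\ldots,z_d]}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{\bf Schatten class core operators for algebraic submodules of $H^2(\D^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
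\maketitle

\begin{abstract}
A theorem of Yang says that the closure of a polynomial ideal in $H^2(\D^2)$ is a Hilbert-Schmidt submodule. We prove a counterpart in every dimension. For an arbitrary ideal $I\subset\poly$, the core operator of $[I]\subset H^2(\D^d)$ lies in a Schatten class. So does the product of the $d$ self-commutators, both on $[I]$ and on $[I]^\perp$. As an application, a finitely generated submodule containing an ideal of dimension at most one has compact core operator. Its quotient module is essentially normal if the variety of the ideal meets $\partial\D^d$ only in $\T^d$.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 47A13, 46H25, 47B10, 32A35

\medskip

\noindent{\bf Key Words}. Hardy module over the polydisc, core operator, Schatten class, essential normality, atomic decomposition, Hilbert scheme

\section{Introduction}

The subject of this paper is the compactness of commutators on submodules and quotient modules of the Hardy space $H^2(\D^d)$, $d\geq2$. A submodule is a closed subspace $\M$ invariant under the coordinate multipliers $M_i=M_{z_i}$. It determines two commuting tuples,
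$$R_i=M_i|_{\M},\qquad S_i=P_{\M^\perp}M_i|_{\M^\perp}.$$
We extend operators on $\M$ or $\M^\perp$ by zero whenever this is convenient. The closure $[I]$ of an ideal $I\subset\poly$ is called an algebraic submodule, and $Z(I)\subset\C^d$ is the zero variety of $I$. Put $\Delta_iX=X-M_iXM_i^*$ and $R_S=\prod_{i\in S}R_i$. The core operator of Guo and Yang \cite{GY} is
\begin{equation}\label{eq:core}
C_\M=\sum_{S\subset\{1,\ldots,d\}}(-1)^{|S|}R_SR_S^*=\Delta_1\cdots\Delta_dP_\M .
\end{equation}
The Schatten classes are denoted by $\mathcal S_p$.

Over the unit ball, Arveson \cite{Arv} conjectured that algebraic submodules of the Drury-Arveson space are essentially normal. The homogeneous case was recently proved by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT1}, and the general case in \cite{DFT2}. Over the polydisc the Hardy module itself is not essentially normal, and its essentially normal quotients are exceptional; see \cite{GWZ,WZ,WZZ}. The statement that holds for \emph{all} ideals takes another form. In two variables it was found by Curto, Muhly and Yan \cite{CMY} for homogeneous ideals, and by Yang in general.

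\begin{thm}[\cite{Ya1}; see also {\cite[Section 4.2]{Ya2}}]\label{thm:Yang}
For every ideal $I\subset\C[z_1,z_2]$, the operators $C_{[I]}$, $[R_1^*,R_2]$, $[R_1^*,R_1][R_2^*,R_2]$ and $[S_1^*,S_2]$ are Hilbert-Schmidt.
\end{thm}

The two-variable theory has since gone much further. Wang, Zhao and Zhu \cite{WZZ} extended Theorem \ref{thm:Yang} to finitely generated submodules containing a nonzero polynomial. Luo, Yang and Zu \cite{LYZ} characterized the Hilbert-Schmidt submodules, and constructed a submodule with two generators whose core operator is not compact. These arguments use the fact that fixing one variable leaves the Hardy space of the disc. For $d\geq3$ the slices are again submodules in several variables, and we know of no earlier result giving even the compactness of $C_{[I]}$ for general ideals. Our main theorem settles this.

\begin{thm}\label{thm:main}
For every ideal $I\subset\poly$ there is a $p<\infty$ such that
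$$C_{[I]},\qquad [R_1^*,R_1]\cdots[R_d^*,R_d],\qquad [S_1^*,S_1]\cdots[S_d^*,S_d]$$
belong to $\mathcal S_p$. More generally, a product of commutators $[R_i^*,R_j]$, or of commutators $[S_i^*,S_j]$, belongs to a Schatten class whenever each of the indices $1,\ldots,d$ occurs in it.
\end{thm}

The ideal need not be homogeneous, principal or radical, and $Z(I)$ may meet the boundary in any way. The condition on the indices cannot be dropped (Example \ref{ex:diag}). The assertion about core operators also holds in all integer-weighted Bergman modules (Corollary \ref{cor:Bergman}).

Theorem \ref{thm:main} rests on the fact that elements of the wandering space $[I]\ominus z_i[I]$ are uniformly concentrated in low $z_i$-degree, whatever their degree in the other variables. Let $E_{i,l}=M_i^lM_i^{*l}$ be the projection onto $z_i^lH^2(\D^d)$.

\begin{thm}\label{thm:decay}
For every ideal $I\subset\poly$ there are $C,\varepsilon>0$ such that
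$$\|E_{i,l}f\|\leq C(k/l)^{\varepsilon}\|f\|$$
whenever $1\leq i\leq d$, $1\leq k\leq l$ and $f\in[I]\ominus z_i^k[I]$.
\end{thm}

This estimate also has consequences for non-algebraic submodules.

\begin{thm}\label{thm:curve}
Let $\M$ be a finitely generated submodule of $H^2(\D^d)$ containing an ideal $I\subset\poly$.
\begin{itemize}
\item[(1)] If $\dim\big(Z(I)\cap\D^d\big)\leq1$, then $C_\M$ is compact.
\item[(2)] If $Z(I)\cap\partial\D^d\subset\T^d$, then $\M^\perp$ is essentially normal.
\end{itemize}
\end{thm}

For $d=2$ the hypothesis of (1) is that of \cite[Theorem 1.7]{WZZ}. The bound on the dimension is sharp for every $d$ (Example \ref{ex:sharp}). Part (2) applies to every distinguished polynomial in two variables, while \cite[Theorem 1.4]{WZZ} treats those built from quasi-homogeneous polynomials and finite Blaschke products. For algebraic quotient modules over the bidisk, see \cite{GWZ}.

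\begin{rem}
The exponents $p$ and $\varepsilon$ depend only on $d$ and on the Hilbert polynomial of the subscheme of $(\mathbb P^1)^d$ defined by $I$. They come from a compactness argument, and we do not determine their best values. In particular, we do not recover the exponent $2$ in Theorem \ref{thm:Yang}. Likewise, Theorem \ref{thm:curve} gives compactness only, whereas \cite{WZZ} obtains singular value estimates in the cases it covers.
\end{rem}

Two ideas are borrowed from the work on the ball: taking limits of rescaled ideals \cite{BD,DFT2}, and dividing uniformly over a compact family of ideals \cite{DFT1}. Combined with the classical method of cohomology with bounds \cite[Section 7.6]{Hor}, they give division in Bergman spaces with a large weight. The new step is the passage from there to the Hardy norm. It is done one variable at a time, by comparing two nests of projections on the submodule.

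Section 2 contains the Bergman division theorem. Section 3 derives an atomic decomposition of $[I]$, together with Theorem \ref{thm:decay}. Theorem \ref{thm:main} is proved in Section 4, where we also locate the essential spectrum of $[I]^\perp$. Section 5 is devoted to Theorem \ref{thm:curve}, and Section 6 to examples.

\section{Uniform division in weighted Bergman modules}

Fix an ideal $I\subset\poly$. For $\mu\in\C^d$ and $\ell\in(0,\infty)^d$, consider the \emph{rescaling}
$$a=a_{\mu,\ell}:\ \zeta\mapsto(\mu_1+\ell_1\zeta_1,\ldots,\mu_d+\ell_d\zeta_d),$$
and put $P(\mu,\ell)=a(\D^d)$ and $I^a=\{F\circ a:F\in I\}$. \emph{In Sections 2 and 3, every statement about $I$ holds for all the ideals $I^a$ with the same constants.}

For an open set $\Omega$, let $I\OO(\Omega)$ be the space of holomorphic functions on $\Omega$ whose germ at each point lies in the ideal generated by $I$. By Cartan's closure theorem, it is closed under locally uniform convergence.

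Given an integer $D\geq1$ and $S\subset\{1,\ldots,d\}$, let $\PP_S$ be the space of polynomials of degree at most $D-1$ in each $z_i$ with $i\in S$, and at most $D$ in each other variable. A \emph{system} is a family $V=(V_S)$ of subspaces $V_S\subset\PP_S$ such that $V_S+z_iV_S\subset V_{S\setminus\{i\}}$ for $i\in S$. Systems are topologized as points of a product of Grassmannians. Set
$$K_q=\bigoplus_{|S|=q}V_Se_S\quad(0\leq q\leq d),\qquad K_{-1}=\C,$$
where the $e_S$ are formal symbols. For $x\in\C^d$ define $\kappa(x):K_q\to K_{q-1}$ by $\kappa(x)F=F(x)$ if $q=0$, and otherwise by
$$\kappa(x)(Fe_S)=\sum_{j=1}^q(-1)^{j-1}(z_{i_j}-x_{i_j})F\,e_{S\setminus\{i_j\}},\qquad S=\{i_1<\cdots<i_q\}.$$
For a $K_q$-valued function $v$ we write $(\kappa v)(x)=\kappa(x)v(x)$. Then $\kappa^2=0$. We call $V$ \emph{exact} if
\begin{equation}\label{eq:res}
0\to K_d\otimes\C[x]\to\cdots\to K_0\otimes\C[x]\to\C[x]
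\end{equation}
is exact. The image of the last map is the ideal generated by $V_\emptyset$.

\begin{lem}\label{lem:hilb}
There are an integer $D$ and a compact set $\mathcal V$ of exact systems such that, for every rescaling $a$, the system $(I^a\cap\PP_S)_S$ belongs to $\mathcal V$ and $I^a\cap\PP_\emptyset$ generates $I^a$.
\end{lem}

\begin{proof}
Let $X=(\mathbb P^1)^d$, polarized by $\OO(1,\ldots,1)$, and let $\mathcal L_S$ be the line bundle whose space of sections is $\PP_S$. Let $Y_a$ be the scheme-theoretic closure in $X$ of the affine scheme of $I^a$. The sections of $\mathcal L_S$ vanishing on $Y_a$ form the space $I^a\cap\PP_S$. Rescalings extend to automorphisms of $X$ preserving the polarization, so all the $Y_a$ have the same Hilbert polynomial.

The subschemes with this Hilbert polynomial are parametrized by a projective scheme $\mathfrak H$, and their ideal sheaves $\mathcal J_\theta$, $\theta\in\mathfrak H$, form a flat family \cite{Gro}. By Serre vanishing and base change \cite[III.8.8 and III.12.11]{Har}, there is a $D$ such that
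$$H^q(X,\mathcal J_\theta\otimes\mathcal L_S)=0\qquad\text{for all }q>0,\ \theta\text{ and }S,$$
and the spaces $V_S(\theta)=H^0(X,\mathcal J_\theta\otimes\mathcal L_S)$ form a subbundle of $\mathfrak H\times\PP_S$. Hence the set $\mathcal V$ of the systems $V(\theta)$ is compact.

For exactness we use the Koszul resolution of the diagonal, as in \cite{Bei}. Let $J_\theta=\Gamma(\C^d,\mathcal J_\theta)$. On $X\times\C^d$, regard $z_i-x_i$ as a section of the line bundle of degree one in the $i$-th factor. It does not vanish where $z_i=\infty$. On $\C^d\times\C^d$ these $d$ sections form a regular sequence on $J_\theta\otimes\C[x]$, with quotient $J_\theta$. So the Koszul complex whose terms are the pullbacks of $\bigoplus_{|S|=q}\mathcal J_\theta\otimes\mathcal L_S$ is a finite resolution of $J_\theta$, placed on the diagonal. Its terms have no higher cohomology, so it stays exact on global sections. Thus (\ref{eq:res}) is exact for $V(\theta)$, and its last map has image $J_\theta$.
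\end{proof}

From now on $D$ is fixed, and the spaces $K_q$ are formed from $V_S=I\cap\PP_S$. Put $\ell_S=\prod_{i\in S}\ell_i$ and
$$\Big\|\sum_SF_Se_S\Big\|_{\mu,\ell}^2=\sum_S\ell_S^2\,\|F_S\circ a_{\mu,\ell}\|_{H^2}^2 .$$
On $K_{-1}$ all these norms are the absolute value. Expanding monomials gives
\begin{equation}\label{eq:compare}
\|F\|_{\mu',\ell'}\leq C\prod_{i=1}^d\Big(1+\frac{|\mu_i-\mu_i'|+\ell_i'}{\ell_i}\Big)^D\|F\|_{\mu,\ell},\qquad F\in\PP_\emptyset .
\end{equation}

\begin{lem}\label{lem:local}
There are $c\in(0,1)$ and $C$ with the following property. Let $0\leq q\leq d$, and let $u:P(\mu,\ell)\to K_{q-1}$ be bounded and holomorphic. Assume that $\kappa u=0$ if $q\geq1$, and that $u\in I\OO(P(\mu,\ell))$ if $q=0$. Then $u=\kappa v$ on $P(\mu,c\ell)$ for a holomorphic $v$ with
$$\sup_{P(\mu,c\ell)}\|v\|_{\mu,\ell}\leq C\sup_{P(\mu,\ell)}\|u\|_{\mu,\ell}.$$
\end{lem}

\begin{proof}
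Let $a=a_{\mu,\ell}$. The map $Fe_S\mapsto\ell_S(F\circ a)e_S$ carries the system of $I$ to that of $I^a$. It turns $\kappa(a(\xi))$ into $\kappa(\xi)$, and $\|\cdot\|_{\mu,\ell}$ into the $H^2$ norm. So it is enough to treat the unit polydisc, for all systems in $\mathcal V$. By compactness we may restrict to a neighbourhood of one system $V$.

We use Douady's theorem on privileged neighbourhoods \cite[\S7]{Dou}. Given a finite free resolution of a coherent analytic sheaf near $0$, it provides arbitrarily small compact polycylinders $Q$, with $0$ in their interior, on which the following holds. The complex of Banach spaces of sections continuous on $Q$ and holomorphic inside is exact in positive degrees, and its last map has closed range. Choose such a $Q\subset\D^d$ for (\ref{eq:res}).

Let $B$ be the map $\kappa$ on $K_q$-valued sections over $Q$, and let $A$ be the preceding map. By the open mapping theorem there is a $b$ such that, for every $y$, some $w$ satisfies
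$$\|y-Aw\|\leq b\|By\|,\qquad\|w\|\leq b\|y\|.$$
If $V'\in\mathcal V$ is close to $V$, identify each $V'_S$ with $V_S$ by a unitary close to the identity. The maps $A',B'$ of $V'$ are then within $1/(4b)$ of $A,B$. Hence
$$\|y-A'w\|\leq b\|B'y\|+\tfrac12\|y\|,\qquad B'(y-A'w)=B'y .$$
By iteration, every $u\in\ran B'$ has a preimage of norm at most $3b\|u\|$. Finally, $V'$ is exact, so Cartan's Theorem B on $\D^d$ shows that each $u$ as in the statement restricts to an element of $\ran B'$.
\end{proof}

For $x\in\D^d$ put $\delta(x)=(1-|x_1|^2,\ldots,1-|x_d|^2)$ and $\|\cdot\|_x=\|\cdot\|_{x,\delta(x)}$. Write $dV_\sigma=\prod_i\delta_i(x)^{2\sigma-1}dV(x)$, where $dV$ is Lebesgue measure.

\begin{prop}\label{prop:division}
There is a $\sigma>0$ such that every $f\in I\OO(\D^d)\cap L^2(dV_\sigma)$ can be written as $f=\kappa g$, with $g:\D^d\to I\cap\PP_\emptyset$ holomorphic and
$$\int_{\D^d}\|g(x)\|_x^2\,dV_\sigma\leq C\int_{\D^d}|f|^2\,dV_\sigma .$$
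\end{prop}

\begin{proof}
{\bf Step 1.} We choose $\sigma$. Give $\D^d$ the complete K\"ahler metric $\omega=-i\partial\bar\partial\log\prod_j\delta_j$, and the trivial bundle $\D^d\times K_q$ the metric $\|\cdot\|_x$. Near a point $\mu$, use the coordinates $x=a_{\mu,\delta(\mu)}(\xi)$ and a basis of $K_q$ that is orthonormal at $\mu$. Then
$$\delta_j(x)/\delta_j(\mu)=1-2\operatorname{Re}(\bar\mu_j\xi_j)-\delta_j(\mu)|\xi_j|^2 .$$
So the Gram matrix is the identity at $\xi=0$, and its first and second derivatives there are bounded independently of $\mu$. The curvature of the bundle is therefore bounded with respect to $\omega$, as is that of the canonical bundle.

Multiplying the metric by $\prod_j\delta_j^{2\sigma+1}$ adds $(2\sigma+1)\omega$ to the curvature. For large $\sigma$, the resulting bundle, twisted by the anticanonical bundle, has Nakano curvature at least $\omega$. The $L^2$ existence theorem \cite[Chapter VIII, Theorem 6.1]{Dem} now applies. For $1\leq q\leq d$, every $\bar\partial$-closed $K_q$-valued $(0,q)$-form $v$ of finite norm equals $\bar\partial u$ with
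\begin{equation}\label{eq:dbar}
\int\|u\|_x^2\,dV_\sigma\leq C\int\|v\|_x^2\,dV_\sigma ,
\end{equation}
where covectors are measured by $\omega$.

\medskip
{\bf Step 2.} We construct local solutions. Write $U(\mu,t)=P(\mu,t\delta(\mu))$. Put $t_0=1/16$ and $t_{q+1}=ct_q/2$. Fix $\tau\leq t_{d+1}$ so small that, whenever $U(\mu,\tau)$ meets $U(\mu',\tau)$,
$$U(\mu,t_q)\subset U(\mu',2t_q)\qquad(0\leq q\leq d+1).$$
Choose a sequence $(\mu_n)$, separated in the metric $\omega$, such that the sets $U(\mu_n,\tau/2)$ cover $\D^d$. The sets $U(\mu_n,1/8)$ have bounded overlap. There is a smooth partition of unity $(\chi_n)$, subordinate to the sets $U(\mu_n,\tau)$, with $\bar\partial\chi_n$ uniformly bounded with respect to $\omega$. Let $m_n=\sup_{U(\mu_n,t_0)}|f|$.

Consider tuples $(n_0,\ldots,n_q)$, $0\leq q\leq d$, for which the sets $U(\mu_{n_j},\tau)$ have a common point. We construct holomorphic $K_q$-valued functions $v_{n_0\ldots n_q}$ on $U(\mu_{n_0},2t_{q+1})$ such that
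\begin{equation}\label{eq:cech}
\kappa v_{n_0}=f,\qquad \kappa v_{n_0\ldots n_q}=\sum_{j=0}^q(-1)^jv_{n_0\ldots\widehat{n_j}\ldots n_q}\quad(q\geq1),
\end{equation}
and $\|v_{n_0\ldots n_q}(x)\|_x\leq C\max_jm_{n_j}$. For $q=0$ this is Lemma \ref{lem:local}. For $q\geq1$, the sum in (\ref{eq:cech}) is defined on $U(\mu_{n_0},t_q)$, and the previous stage shows that $\kappa$ annihilates it. So Lemma \ref{lem:local} applies again. All the norms involved are comparable by (\ref{eq:compare}).

\medskip
{\bf Step 3.} We glue. Define $K_q$-valued $(0,q)$-forms
$$\gamma_q=\sum\chi_{n_0}\,\bar\partial\chi_{n_1}\wedge\cdots\wedge\bar\partial\chi_{n_q}\;v_{n_0\ldots n_q}.$$
By subharmonicity of $|f|^2$ and bounded overlap, $\int\|\gamma_q\|_x^2dV_\sigma\leq C\int|f|^2dV_\sigma$. Since $\sum\chi_n=1$ and $\sum\bar\partial\chi_n=0$, (\ref{eq:cech}) gives
$$\kappa\gamma_0=f,\qquad\kappa\gamma_q=\bar\partial\gamma_{q-1}\quad(q\geq1).$$
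Set $u_{d+1}=0$. For $q=d,\ldots,1$, use (\ref{eq:dbar}) to solve $\bar\partial u_q=\gamma_q-\kappa u_{q+1}$. The right side is closed. For $q=d$ this holds for reasons of degree, and for $q<d$,
$$\bar\partial(\gamma_q-\kappa u_{q+1})=\kappa\gamma_{q+1}-\kappa(\gamma_{q+1}-\kappa u_{q+2})=0 .$$
The same computation with $q=0$ shows that $g=\gamma_0-\kappa u_1$ is holomorphic. It satisfies $\kappa g=f$ and the required estimate.
\end{proof}

\section{Atomic decomposition of algebraic submodules}

Keep $\sigma$ as in Proposition \ref{prop:division}. For $s\in\{0,\sigma\}^d$, let $H_s$ be the space of power series $f=\sum f_\beta z^\beta$ with
$$\|f\|_s^2=\sum_\beta|f_\beta|^2\prod_i(1+\beta_i)^{-2s_i}<\infty ,$$
and let $\M_s=H_s\cap I\OO(\D^d)$, a closed subspace. Thus $H_0=H^2(\D^d)$. For $s=(\sigma,\ldots,\sigma)$ the norm is equivalent to that of $L^2(dV_\sigma)$.

Let $\K=\{1,2,4,\ldots\}$. Put $B(1)=[0,2]$, and $B(k)=[k/2,2k]$ for $k\geq2$.

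\begin{defi}
For $\bk\in\K^d$, a \emph{$\bk$-block} is a polynomial map $g(x)=\sum x^\beta F_\beta$, where $F_\beta\in I\cap\PP_\emptyset$ and the sum runs over those $\beta$ with $\beta_i\in B(k_i)$ for all $i$. Its norm is given by
$$|g|_\bk^2=\int_{\T^d}\|g(x)\|_{x,(1/k_1,\ldots,1/k_d)}^2\,dm(x),$$
where $m$ is normalized Haar measure. We say that $(A_s)$ holds if for every $f\in\M_s$ there are $\bk$-blocks $g_\bk$ with
$$f=\sum_{\bk\in\K^d}\kappa g_\bk,\qquad\sum_\bk\bk^{-2s}|g_\bk|_\bk^2\leq C\|f\|_s^2,$$
and the same is true for every $I^a$, with the same $C$. Here $\bk^{-2s}=\prod_ik_i^{-2s_i}$.
\end{defi}

Note that $\kappa g=\sum z^\beta F_\beta$ lies in $I$. Let $\partial^\gamma$ act on the coefficients $F_\beta$, so that $\kappa\partial^\gamma g=\sum z^\beta\partial^\gamma F_\beta$. Taylor's formula gives
\begin{equation}\label{eq:blocknorm}
|g|_\bk^2=\sum_\gamma\bk^{-2\gamma}\big\|\kappa\partial^\gamma g/\gamma!\big\|_{H^2}^2\geq\|\kappa g\|_{H^2}^2 .
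\end{equation}
The monomials of $\kappa\partial^\gamma g$ have $z_i$-degree in $B(k_i)+[0,D]$, and these intervals have bounded overlap. Hence any family of blocks satisfies
\begin{equation}\label{eq:synth}
\Big\|\sum_\bk\kappa g_\bk\Big\|_s^2\leq C\sum_\bk\bk^{-2s}|g_\bk|_\bk^2 ,
\end{equation}
and the series converges unconditionally in $H_s$ when the right side is finite.

\begin{lem}\label{lem:base}
Property $(A_s)$ holds for $s=(\sigma,\ldots,\sigma)$.
\end{lem}

\begin{proof}
Let $g=\sum x^\beta F_\beta$ be given by Proposition \ref{prop:division}. Take a smooth $\psi$ on $\mathbb R$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_1=\psi$, and $\psi_k(t)=\psi(t/k)-\psi(2t/k)$ for $k\geq2$. Then
$$g_\bk(x)=\sum_\beta\prod_i\psi_{k_i}(\beta_i)\,x^\beta F_\beta$$
is a $\bk$-block, and $f=\sum\kappa g_\bk$ coefficientwise.

Let $1-\frac1{2k_i}\leq r_i\leq1-\frac1{4k_i}$. On $\T^d$, the function $g_\bk$ is the convolution of $g(r_1y_1,\ldots,r_dy_d)$ with the product of the kernels $\sum_{n\in\mathbb Z}\psi_{k_i}(n)r_i^{-n}y_i^n$. By summation by parts, these kernels are bounded by $Ck_i(1+k_i|1-y_i|)^{-D-2}$. So (\ref{eq:compare}) and Young's inequality give
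$$|g_\bk|_\bk^2\leq C\int_{\T^d}\|g(ry)\|_{ry}^2\,dm(y).$$
Integrate over the indicated radii against $\prod_i(1-r_i)^{2\sigma-1}dr_i$, and sum over $\bk$. The result is $\sum\bk^{-2s}|g_\bk|_\bk^2\leq C\int\|g\|_x^2dV_\sigma$.
\end{proof}

The next three lemmas replace the Bergman norm by the Hardy norm in one variable. In all of them,
$$s=(0,s'),\qquad\tilde s=(\sigma,s'),\qquad\text{and $(A_{\tilde s})$ is assumed.}$$
We write $\bk=(l,\bk')$. Multiplication by $z_1$ is an isometry of $\M_s$. For an integer $k\geq1$ define the closed subspace
$$\M_s^k=\big\{f\in H_s:\ \deg_{z_1}f<k,\ f\in I\OO(\C\times\D^{d-1})\big\}\subset\M_s ,$$
and put $A=D+7$.

\begin{lem}\label{lem:cut}
For every $f\in\M_s$ and $k\geq1$ there is a $u\in\M_s^{Ak}$ with $f-u\in z_1^k\M_s$ and $\|u\|_s\leq C\|f\|_s$.
\end{lem}

\begin{proof}
Apply $(A_{\tilde s})$ to $z_1^kf$, which satisfies $\|z_1^kf\|_{\tilde s}\leq k^{-\sigma}\|f\|_s$. Split the expansion as $z_1^kf=u'+v'$, where $u'$ collects the blocks with $l<4k$. By (\ref{eq:synth}),
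$$\|u'\|_s\leq Ck^\sigma\|z_1^kf\|_{\tilde s}\leq C\|f\|_s,$$
and $u'\in\M_s^{8k+D}$. Each term of $v'$ lies in $z_1^{2k}I$, so $v'=z_1^{2k}v$ with $v\in I\OO(\D^d)$. Since $v'=z_1^kf-u'$ belongs to $H_s$, we have $v\in\M_s$.

Put $u=f-z_1^kv=z_1^{-k}u'$. The first expression shows that the germs of $u$ lie in the ideal at points of $\D^d$. The second shows the same at points of $\C\times\D^{d-1}$ where $z_1\neq0$. Hence $u\in\M_s^{Ak}$.
\end{proof}

On $\M_s$, let $\Pi_k$ be the projection onto $\M_s^k$, and let $\Lambda_k$ be the projection onto $\M_s\ominus z_1^k\M_s$. Both increase with $k$. Moreover $\Pi_k\leq\Lambda_k$, and $\Lambda_k\to1$ strongly. The following lemma is the heart of the proof. Its iteration is in the spirit of Widman's hole-filling argument \cite{Wid}.

\begin{lem}\label{lem:nests}
There are $C,\varepsilon>0$ such that
\begin{equation}\label{eq:nests}
\|(1-\Pi_l)\Lambda_k\|\leq C(k/l)^\varepsilon,\qquad1\leq k\leq l .
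\end{equation}
Moreover, every $f\in\M_s$ has an expansion $f=\sum_{k\in\K}h_k$ with
$$h_k\in\M_s^{2Ak},\qquad h_k\in z_1^k\M_s\ \ (k\geq2),\qquad\sum_k\|h_k\|_s^2\leq C\|f\|_s^2 .$$
\end{lem}

\begin{proof}
Let $f\in\ran\Lambda_k$ be a unit vector, and fix an integer $n$. For $0\leq j<n$, apply Lemma \ref{lem:cut} with $k_j=A^jk$ to obtain $u_j$. Let $G_j$ be the projection of $H_s$ onto the functions of $z_1$-degree less than $k_j$. Then $u_j=G_jf+e_j$, where $\|e_j\|_s\leq C$ and $e_j$ involves only $z_1$-degrees in $[k_j,Ak_j)$. In particular, the $e_j$ are mutually orthogonal. So the average $u=\frac1n\sum u_j$ has the form
$$u=Gf+e,\qquad 0\leq G=\frac1n\sum_jG_j\leq1,\qquad\|e\|_s\leq\eta:=C/\sqrt n .$$
We have $u\in\M_s^{A^nk}$, and $f-u\in z_1^k\M_s$ is orthogonal to $f$. Therefore
$$\|(1-G)f\|_s^2\leq\langle(1-G)f,f\rangle=\langle e,f\rangle\leq\eta ,$$
and $\|f-u\|_s\leq\sqrt\eta+\eta$. Choose $n$ so that this is at most $1/2$, and let $L=A^n$. We have shown that $\|(1-\Pi_{Lk})\Lambda_k\|\leq1/2$ for all $k$. For $l\geq k$,
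$$(1-\Pi_{Ll})\Lambda_k=(1-\Pi_{Ll})\Lambda_l\cdot(1-\Pi_l)\Lambda_k .$$
By induction, $\|(1-\Pi_{L^jk})\Lambda_k\|\leq2^{-j}$. This proves (\ref{eq:nests}), and it follows that $\Pi_l\to1$ strongly.

Now let $f\in\M_s$ be arbitrary. For $k\in\K$ put $d_k=(\Pi_{2k}-\Pi_k)f$ and
$$r_k=(\Lambda_k-\Pi_k)f=\sum_{l\in\K,\ l\geq k}\Lambda_k(1-\Pi_l)d_l .$$
Taking adjoints in (\ref{eq:nests}), we get $\|r_k\|_s\leq C\sum_{l\geq k}(k/l)^\varepsilon\|d_l\|_s$. The $d_l$ are orthogonal, so $\sum_k\|r_k\|_s^2\leq C\|f\|_s^2$.

Lemma \ref{lem:cut} gives $w_k\in\M_s^{Ak}$ with $r_k-w_k\in z_1^k\M_s$ and $\|w_k\|_s\leq C\|r_k\|_s$. The functions $f_k=\Pi_kf+w_k$ lie in $\M_s^{Ak}$ and converge to $f$, and
$$f-f_k=(1-\Lambda_k)f+(r_k-w_k)\in z_1^k\M_s .$$
Take $h_1=f_2$, and $h_k=f_{2k}-f_k=d_k+w_{2k}-w_k$ for $k\geq2$.
\end{proof}

\begin{lem}\label{lem:step}
Property $(A_{\tilde s})$ implies $(A_s)$.
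\end{lem}

\begin{proof}
Write $f\in\M_s$ as $\sum h_k$ by Lemma \ref{lem:nests}. Fix $k$, and let
$$\rho=1+1/k,\qquad a(z)=(\rho z_1,z_2,\ldots,z_d).$$
Since $h_k\in I\OO(\C\times\D^{d-1})$, we have $h_k\circ a\in I^a\OO(\D^d)$. The restrictions on the $z_1$-degrees of $h_k$ give
$$\|h_k\circ a\|_{\tilde s}\leq e^{2A}k^{-\sigma}\|h_k\|_s .$$
Apply $(A_{\tilde s})$ for the ideal $I^a$ to $h_k\circ a$, and call the resulting blocks $\tilde g_{(l,\bk')}$. Then
$$g^k_{(l,\bk')}(x)=\tilde g_{(l,\bk')}(a^{-1}x)\circ a^{-1}$$
is an $(l,\bk')$-block for $I$, and $h_k=\sum\kappa g^k_{(l,\bk')}$.

We have $\kappa\partial^\gamma g^k_{(l,\bk')}=\rho^{-\gamma_1}(\kappa\partial^\gamma\tilde g_{(l,\bk')})\circ a^{-1}$. For $l\geq2$, only $z_1$-degrees at least $l/2$ occur here. Since $\rho^k\geq2$, formula (\ref{eq:blocknorm}) yields, for all $l\in\K$,
$$|g^k_{(l,\bk')}|_{(l,\bk')}\leq2\cdot2^{-l/(2k)}|\tilde g_{(l,\bk')}|_{(l,\bk')} .$$
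Consequently
$$b_{k,l}:=\Big(\sum_{\bk'}\bk'^{-2s'}|g^k_{(l,\bk')}|_{(l,\bk')}^2\Big)^{1/2}\leq C(l/k)^\sigma2^{-l/(2k)}\|h_k\|_s .$$
The function $t^\sigma2^{-t/2}$ is summable over $t\in2^{\mathbb Z}$. By Young's inequality,
$$\sum_l\Big(\sum_kb_{k,l}\Big)^2\leq C\sum_k\|h_k\|_s^2\leq C\|f\|_s^2 .$$
So each series $g_\bk=\sum_kg^k_\bk$ converges in the finite-dimensional space of $\bk$-blocks, and $\sum\bk^{-2s}|g_\bk|_\bk^2\leq C\|f\|_s^2$. Each Taylor coefficient involves only finitely many $\bk$, so $f=\sum\kappa g_\bk$. The argument applies to every rescaling of $I$ with the same constants.
\end{proof}

The variables play symmetric roles. Starting from Lemma \ref{lem:base} and applying Lemma \ref{lem:step} repeatedly, we obtain $(A_s)$ for every $s\in\{0,\sigma\}^d$. By (\ref{eq:synth}), the case $s=0$ reads as follows.

\begin{thm}\label{thm:atomic}
We have $[I]=H^2(\D^d)\cap I\OO(\D^d)$. A function $f$ belongs to $[I]$ if and only if $f=\sum\kappa g_\bk$ for $\bk$-blocks with $\sum|g_\bk|_\bk^2<\infty$. The infimum of these sums is comparable to $\|f\|^2$.
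\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We may take $i=1$. Since $(A_{(\sigma,0,\ldots,0)})$ holds, Lemma \ref{lem:nests} applies to $\M_0=[I]$. If $f=\Lambda_kf$, then $E_{1,l}f=E_{1,l}(1-\Pi_l)\Lambda_kf$, and (\ref{eq:nests}) gives the estimate.
\end{proof}

\section{Core operators, commutators and the essential spectrum}

Fix $i$. Let $\mathfrak B_i$ be the set of bounded operators $X$ on $H^2(\D^d)$ such that, for some $C,\varepsilon>0$, both $Y=X$ and $Y=X^*$ satisfy
$$\|E_{i,l}Y(1-E_{i,k})\|\leq C(k/l)^\varepsilon,\qquad1\leq k\leq l .$$
Define $\mathfrak D_i$ in the same way, by the stronger condition $\|E_{i,l}Y\|\leq Cl^{-\varepsilon}$.

\begin{lem}\label{lem:ideal}
The set $\mathfrak B_i$ is a $*$-algebra, and $\mathfrak D_i$ is a self-adjoint ideal of it. Every operator in $\bigcap_{i=1}^d\mathfrak D_i$ belongs to a Schatten class.
\end{lem}

\begin{proof}
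To estimate $E_{i,l}XY(1-E_{i,k})$, insert $1=E_{i,n}+(1-E_{i,n})$ between $X$ and $Y$, with $n=\lceil\sqrt{kl}\,\rceil$. If $Y\in\mathfrak D_i$, the same insertion with $n=\lceil\sqrt l\,\rceil$ bounds $E_{i,l}XY$, and the bound for $E_{i,l}Y^*X^*$ is immediate. This proves the first assertion.

The projection $F_l=\prod_i(1-E_{i,l})$ has rank $l^d$. For $X\in\bigcap_i\mathfrak D_i$,
$$\|(1-F_l)X\|\leq\sum_i\|E_{i,l}X\|\leq Cl^{-\varepsilon}.$$
So the $n$-th singular value of $X$ is $O(n^{-\varepsilon/d})$.
\end{proof}

\begin{lem}\label{lem:central}
Let $P=P_{[I]}$. Then $P,M_1,\ldots,M_d$ belong to $\mathfrak B_i$. Modulo $\mathfrak D_i$, the operator $M_i$ is unitary and commutes with $P$ and with all $M_j$ and $M_j^*$.
\end{lem}

\begin{proof}
The assertions about the $M_j$ are clear, since $1-M_iM_i^*\in\mathfrak D_i$. Let $\Lambda_k$ be the projection onto $[I]\ominus z_i^k[I]$. Then $P(1-E_{i,k})=\Lambda_k(1-E_{i,k})$. So Theorem \ref{thm:decay} gives $P\in\mathfrak B_i$ and $\Delta_iP=\Lambda_1\in\mathfrak D_i$. Finally, $PM_i-M_iP=\Lambda_1M_i$.
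\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maps $\Delta_j$ commute and preserve $\mathfrak D_i$, and $\Delta_iP_{[I]}\in\mathfrak D_i$. By (\ref{eq:core}), $C_{[I]}\in\mathfrak D_i$ for every $i$.

By Lemma \ref{lem:central}, the commutators $[R_i^*,R_j]$ and $[S_i^*,S_j]$ belong to $\mathfrak D_i\cap\mathfrak D_j$, and to every $\mathfrak B_n$. A product in which every index occurs therefore belongs to $\bigcap_i\mathfrak D_i$. Now apply Lemma \ref{lem:ideal}.
\end{proof}

Let $\mathcal A_\alpha(\D^d)$ be the weighted Bergman module with kernel $\prod_i(1-\bar\lambda_iz_i)^{-\alpha-2}$. As in \cite{WZZ}, the core operator of a submodule is defined by the alternating sum in (\ref{eq:core}).

\begin{cor}\label{cor:Bergman}
For every integer $\alpha\geq0$ and every ideal $I$, the core operator of the closure of $I$ in $\mathcal A_\alpha(\D^d)$ belongs to a Schatten class.
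\end{cor}

\begin{proof}
We use the standard diagonal model; compare \cite[Section 2]{WZZ}. Take variables $z_{i,n}$, $1\leq n\leq\alpha+2$, and let $J$ be the ideal generated by all $z_{i,n}-z_{i,n'}$. Restriction to the diagonal identifies $[J]^\perp\subset H^2(\D^{(\alpha+2)d})$ unitarily with $\mathcal A_\alpha(\D^d)$. The closure of $I$ corresponds to $[\tilde I]\ominus[J]$, where $\tilde I$ is the preimage of $I$. For any choice of $n_1,\ldots,n_d$, its core operator is
$$P_{[J]^\perp}\,\Delta_{(1,n_1)}\cdots\Delta_{(d,n_d)}\big(P_{[\tilde I]}-P_{[J]}\big)\,P_{[J]^\perp}.$$
Varying the choice, we see that this operator lies in every $\mathfrak D_{(i,n)}$.
\end{proof}

Next we pass to the Calkin algebra. Let $\pi$ be a unital representation of $B(H^2(\D^d))$ whose kernel is the ideal of compact operators. The $V_i=\pi(M_i)$ are doubly commuting isometries. Let $U_i$ be the strong limit of $\pi(E_{i,l})$ as $l\to\infty$, that is, the projection onto the unitary part of $V_i$. The $U_i$ commute with one another and with all $V_j$. Since $\pi(F_l)=0$ for every $l$,
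\begin{equation}\label{eq:cover}
\prod_{i=1}^d(1-U_i)=0 .
\end{equation}
The definitions show that $U_i$ commutes with $\pi(\mathfrak B_i)$ and annihilates $\pi(\mathfrak D_i)$. By Lemma \ref{lem:central},
\begin{equation}\label{eq:split}
\pi(P_{[I]})\ \text{commutes with $U_i$ and $V_iU_i$ for every $i$.}
\end{equation}

\begin{cor}\label{cor:spectrum}
For every ideal $I$, the Taylor essential spectrum of $(S_1,\ldots,S_d)$ on $[I]^\perp$ satisfies
$$\overline{Z(I)\cap\D^d}\cap\partial\D^d\ \subset\ \sigma_e(S_1,\ldots,S_d)\ \subset\ Z(I)\cap\partial\D^d .$$
Also, the tuple $(R_1-\lambda_1,\ldots,R_d-\lambda_d)$ on $[I]$ is Fredholm for every $\lambda\in\D^d$.
\end{cor}

\begin{proof}
The essential spectrum is the Taylor spectrum of $(\pi(S_i))_i$ on $\ran\pi(P_{[I]^\perp})$; see \cite{Cur}. By the spectral mapping theorem, it lies in $Z(I)\cap\overline{\D}{}^d$. By (\ref{eq:cover}) and (\ref{eq:split}), the space is a finite orthogonal sum of reducing subspaces, on each of which some $\pi(S_j)$ is unitary. So the spectrum misses $\D^d$. The same argument applies to the $R_i$.

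For the first inclusion, take points of $Z(I)\cap\D^d$ tending to the boundary. The normalized reproducing kernels at these points are joint eigenvectors of the $S_i^*$, and they tend weakly to zero.
\end{proof}

Thus, for the Hardy module, the formula for the essential spectrum in \cite[Proposition 3.1]{WZZ} holds without the assumption of essential normality.

\section{Finitely generated submodules containing a one-dimensional ideal}

To prove Theorem \ref{thm:curve} we extend (\ref{eq:split}) from $[I]$ to $\M$. We first need a spectral lemma.

\begin{lem}\label{lem:pair}
Let $T$ be a contraction with $T^{*n}\to0$ strongly, and let $W$ be a unitary commuting with $T$. Suppose $q(T,W)=0$ for a nonzero $q\in\C[x,y]$ having no factor $y-\eta$ with $\eta\in\T$. Then $\sigma(T)\cap\T$ is finite. If $\sigma(T)\subset\T$, then the underlying space is zero.
\end{lem}

\begin{proof}
Let $q_0$ be the square-free part of $q$. Let $F$ consist of the points of $Z(q)\cap\T^2$ that are isolated in this set or satisfy $\partial_xq_0=0$. A real algebraic set has finitely many isolated points, and no factor of $q$ depending only on $y$ vanishes on $\T^2$. Hence $F$ is finite.

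We claim that every joint approximate eigenvalue $(\zeta,\eta)\in\T^2$ of $(T,W)$ lies in $F$. Suppose not. For $y$ near $\eta$ we can write
$$q(x,y)=(x-\varphi(y))^nh(x,y),$$
where $\varphi$ is holomorphic, $\varphi(\eta)=\zeta$, and $h$ is a polynomial in $x$ with holomorphic coefficients and $h(\zeta,\eta)\neq0$. The point is not isolated in $Z(q)\cap\T^2$. So by real analyticity, $|\varphi|=1$ on a small arc of $\T$ around $\eta$.

Restrict to the spectral subspace of $W$ for this arc, which reduces $T$. There $T'=T\varphi(W)^*$ is a contraction with $T'^{*k}\to0$ strongly. A fixed vector of a contraction is fixed by its adjoint, so $T'-1$ is injective. Thus $T-\varphi(W)$ is injective, and $h(T,W)=0$ on this subspace. But $(\zeta,\eta)$ is still a joint approximate eigenvalue there, so $h(\zeta,\eta)=0$. This contradiction proves the claim.

An approximate eigenvalue of one member of a commuting pair extends to a joint approximate eigenvalue. Points of $\sigma(T)\cap\T$ are approximate eigenvalues, so there are finitely many of them. If $\sigma(T)\subset\T$, the claim also shows that $\sigma(W)$ is finite. On a nonzero eigenspace $\ker(W-\eta)$, the operator $T$ is annihilated by the nonzero polynomial $q(\cdot,\eta)$. So $T$ has a unimodular eigenvalue, contrary to $T^{*n}\to0$.
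\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The hypothesis of (2) implies that of (1). Indeed, each slice $Z(I)\cap\D^d\cap\{z_1=\lambda\}$ is then a compact analytic set, hence finite.

By Theorem \ref{thm:atomic}, discarding the primary components of $I$ whose varieties miss $\D^d$ does not change $[I]$. So we may assume that $\dim Z(I)\leq1$ and that every component of $Z(I)$ meets $\D^d$. Let $i\neq j$, and project $Z(I)$ to the $(z_i,z_j)$-plane. The Nullstellensatz gives a nonzero $q_{ij}(z_i,z_j)\in I$, each of whose irreducible factors has a zero in $\D^2$.

Put $\mathcal N=\M\ominus[I]$ and
$$\mathbf Q=\ran\pi(P_{[I]^\perp}),\qquad\mathbf N=\ran\pi(P_{\mathcal N})\subset\mathbf Q .$$
Let $S_i$ denote the compressions to $[I]^\perp$, and let $T_i=\pi(S_i)|_{\mathbf Q}$. The subspace $\mathbf N$ is invariant under each $T_i$. Fix $i$.

\medskip
{\bf Step 1.} By (\ref{eq:split}), $T_i$ is unitary on $U_i\mathbf Q$, where it equals $V_i$. On $(1-U_i)\mathbf Q$ we have $T_i^{*n}\to0$ strongly. By (\ref{eq:cover}), the latter space is a finite orthogonal sum of reducing subspaces, on each of which some $T_j$ with $j\neq i$ is unitary. Let $\Sigma$ be the spectrum of $T_i$ on $(1-U_i)\mathbf Q$. Since $q_{ij}(T_i,T_j)=0$, Lemma \ref{lem:pair} shows that $\Sigma\cap\T$ is finite.

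\medskip
{\bf Step 2.} We show that $(T_i-\lambda)^{-1}\mathbf N\subset\mathbf N$ for $\lambda\notin\Sigma\cup\T$. By continuity we may exclude the finitely many $\lambda$ for which $\poly/(I,z_i-\lambda)$ has infinite dimension.

The operator $S_i-\lambda$ is Fredholm, so its restriction to $\mathcal N$ has closed range and finite-dimensional kernel. We now argue as in \cite[Lemma 4.1]{WZZ}. If $\M$ has $n$ generators, then a linear image of $\big(\poly/(I,z_i-\lambda)\big)^n$ is dense in $\mathcal N/(S_i-\lambda)\mathcal N$. So the restriction is Fredholm, and $T_i-\lambda$ maps $\mathbf N$ onto itself.

\medskip
{\bf Step 3.} Let $\chi\in C(\T)$ vanish near $\Sigma\cap\T$. For $\rho<1$ close to $1$, Step 2 shows that
$$(1-\rho^2)\int_\T\chi(\xi)\,\xi T_i(T_i-\rho\xi)^{-1}(\xi-\rho T_i)^{-1}\,dm(\xi)$$
leaves $\mathbf N$ invariant. On $(1-U_i)\mathbf Q$ its norm is $O(1-\rho)$. On $U_i\mathbf Q$ it is the Poisson mean of $\chi$ applied to the unitary $T_i$. Letting $\rho\to1$, we find that $\mathbf N$ is invariant under $\chi(T_i|_{U_i\mathbf Q})U_i$.

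For $\zeta\in\Sigma\cap\T$, the mean ergodic theorem shows that $\mathbf N$ is invariant under the projection onto $\ker(T_i-\zeta)$. This kernel lies in $U_i\mathbf Q$. Take bounded pointwise limits of the functions $\chi$, and add multiples of these finitely many projections. It follows that $\mathbf N$ is invariant under $U_i$, $V_iU_i$ and $V_i^*U_i$. Together with (\ref{eq:split}), this proves that
$$\pi(P_\M)\ \text{commutes with $U_i$ and $V_iU_i$.}$$

Therefore $\pi(\Delta_iP_\M)U_i=0$, and hence $\pi(C_\M)U_i=0$, for every $i$. By (\ref{eq:cover}), $\pi(C_\M)=0$. This proves (1).

Under the hypothesis of (2), Corollary \ref{cor:spectrum} gives $\sigma(T_i)\subset\T$. The last assertion of Lemma \ref{lem:pair}, applied as in Step 1, gives $(1-U_i)\mathbf Q=0$. So the $T_i$ are commuting unitaries, and $\mathbf N$ reduces them. Their restrictions to $\mathbf Q\ominus\mathbf N$ are the images under $\pi$ of the compressions to $\M^\perp$. Hence $\M^\perp$ is essentially normal.
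\end{proof}

\section{Examples}

The first example shows two limits of Theorems \ref{thm:main} and \ref{thm:decay}.

\begin{exam}\label{ex:diag}
Let $I=(z_1-z_2)$. If $d\geq3$, then $[R_1^*,R_2]$ is the tensor product of a nonzero operator with the identity of $H^2(\D^{d-2})$, so it is not compact. Thus every index has to occur in Theorem \ref{thm:main}.

For any $d\geq2$, the polynomial
$$f_n=z_2^n-\frac1n\sum_{j=1}^nz_1^jz_2^{n-j}$$
lies in $[I]\ominus z_1[I]$. For even $n$ we have $\|f_n\|^2\leq2$ and $\|E_{1,n/2}f_n\|^2\geq1/(2n)$. So for this ideal, the exponent in Theorem \ref{thm:decay} cannot exceed $1/2$.
\end{exam}

Theorem \ref{thm:main} also yields non-algebraic submodules with Schatten class core operators.

\begin{exam}
Let $\eta(z)=(\eta_1(z_1),\ldots,\eta_d(z_d))$, where the $\eta_i$ are nonconstant inner functions. For an arbitrary ideal $I$, let $\M$ be the submodule generated by $\{F\circ\eta:F\in I\}$. We claim that $C_\M$ lies in a Schatten class.

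Composing with M\"obius maps and clearing denominators, we may assume that $\eta(0)=0$. Then $\Gamma f=f\circ\eta$ is an isometry. Let $(e_n)$ be an orthonormal basis of $\bigotimes_i\big(H^2(\D)\ominus\eta_iH^2(\D)\big)$. The Wold decomposition gives $H^2(\D^d)=\bigoplus e_n\Gamma H^2(\D^d)$ and $\M=\bigoplus e_n\Gamma[I]$. So the reproducing kernels satisfy
$$K^\M(z,\lambda)\prod_i(1-\bar\lambda_iz_i)=K^{[I]}\big(\eta(z),\eta(\lambda)\big)\prod_i\big(1-\overline{\eta_i(\lambda_i)}\eta_i(z_i)\big).$$
This says that $C_\M=\Gamma C_{[I]}\Gamma^*$, and the claim follows. The two-variable form of this identity is in the appendix of \cite{WZZ}.
\end{exam}

Finally, neither hypothesis of Theorem \ref{thm:curve}(1) can be removed.

\begin{exam}\label{ex:sharp}
By \cite[Theorem F]{LYZ}, there are $F,G\in H^2(\D^2)$ generating a submodule $\M'$ whose core operator is not compact. Let $\M\subset H^2(\D^d)$ be generated by $F,G,z_3,\ldots,z_d$. It contains an ideal with a two-dimensional variety. The compression of $C_\M$ to $H^2(\D^2)$ is $C_{\M'}$, so $C_\M$ is not compact.

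Next, take the submodule $\M'\supset[z_1-z_2]$ of \cite[Example 6.1]{WZZ}, which comes from a Bergman invariant subspace of infinite index. Then $\M'\ominus(z_1\M'+z_2\M')$ is infinite dimensional, and $C_{\M'}$ is the identity on it. So finite generation is needed too.
\end{exam}

Our method does not decide whether the rate in Example \ref{ex:diag} is the worst possible.

\begin{ques}
Does Theorem \ref{thm:decay} hold with $\varepsilon=1/2$ for every ideal?
\end{ques}

\end{document}
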